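\documentclass[leqno,twoside,11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\n}{\vec n}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title[The sharp Korn--Poincar\'e inequality in thin domains]
{The sharp Korn--Poincar\'e inequality in thin domains,\\
and a Killing field which is not a rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the size of the constant in the Korn--Poincar\'e inequality for vector fields tangent to the boundary of a shell of thickness of order $h$ around a closed hypersurface $S\subset\R^n$. Lewicka and M\"uller proved that in $L^2$ this constant stays bounded, if the faces of the shell have slope $O(h)$ and the fields keep a fixed angle from the Killing fields of $S$. We treat all $1<p<\infty$ and Lipschitz faces of any slope $\gamma$ between $h$ and $1$. The optimal bound is $\min\{(\gamma/h)^{1/2},h^{-1/3}\}$.

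We also show that the Killing fields can be replaced by rotations, for every $S$, exactly when $n\geq4$. For $n=3$ we construct a $\mathcal C^\infty$ embedded sphere which has no continuous rotational symmetry and yet carries a nonzero Killing field. This answers a question of Lewicka and M\"uller, and of Miura.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the best constant in the Korn--Poincar\'e inequality:
\begin{equation}\label{korn}
\|u\|_{W^{1,p}(S^h)}\leq C_h\|D(u)\|_{L^p(S^h)},\qquad D(u)=\tfrac12\big(\nabla u+(\nabla u)^T\big),
\end{equation}
for vector fields $u$ tangent to the boundary of a thin shell $S^h$. The shell has thickness of order $h$ and surrounds a closed hypersurface $S\subset\R^n$. Bounds on $C_h$ govern the coercivity of the Stokes operator with slip boundary conditions in such domains \cite{Miura}.

Lewicka and M\"uller \cite{LM} found that the obstruction to a uniform bound comes from the Killing fields of $S$. For $p=2$, and for shells whose two faces have slope $O(h)$ over $S$, they proved that $C_h=O(1)$ on fields which keep a fixed angle from all Killing fields. If the angle is kept only from the rotations of $\R^n$ preserving $S$, their bound is $C_h=O(h^{-1})$. Shells around a sphere with $C_h\geq c/h$ are discussed in \cite{LM2}. Miura \cite{Miura} gave another proof of the uniform bound for $n=3$. He showed that rotations suffice under the assumption that the relevant Killing fields are rotations. Harutyunyan \cite{Har} proved, for $n=3$, all $1<p<\infty$ and again for slopes $O(h)$, an interpolation inequality which controls $\nabla u$ through $D(u)$, $u$ and the normal component of $u$.

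We address the two hypotheses of the uniform estimate in \cite{LM}. The first is the bound on the slope. For Lipschitz faces of slope at most $\gamma$, where $h\leq\gamma\lesssim1$, we prove under the angle condition that:
$$C_h\lesssim \min\big\{(\gamma/h)^{1/2},\,h^{-1/3}\big\}.$$
This is optimal for every $S$, $p$ and $\gamma$. Thus slope $O(h)$ is the exact threshold for uniformity, and the blow-up saturates at $\gamma=h^{1/3}$. The $L^p$ norm of $u$ itself is controlled uniformly in the whole range.

The second hypothesis is the angle condition. One would like to impose it only for rotations, as one does in a fixed domain. For $n\geq4$ this is possible, by a rigidity theorem of Moutinho and Tojeiro \cite{MT} which rests on the work of Sacksteder \cite{Sack}. For $n=2$ it is not. The case $n=3$ depends on whether a closed surface can have a Killing field which is not a rotation. This was left open in \cite[Remark 3.2]{LM} and in \cite[Section 2]{Miura}. We construct such a surface.

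The flow of its Killing field is a \emph{sliding bending}: a continuous family of isometric embeddings which do not arise from one another through rigid motions, although they have the same image. Sabitov \cite{Sab1} proved that a closed surface with a sliding bending is a sphere or a torus with a metric of revolution. In \cite{Sab2} he confirmed Euler's rigidity conjecture, within this class of bendings, for surfaces of revolution of genus $0$. Our example shows that this sliding form of the conjecture fails for general $\mathcal C^\infty$ surfaces.

\section{The main theorems}

Let $S\subset\R^n$, $n\geq2$, be a smooth, compact, connected hypersurface without boundary. We write $\n$ for its outer unit normal, $\Pi=\nabla\n$ for its shape operator and $\pi$ for the nearest point projection onto $S$. Fix $1<p<\infty$ and $M\geq3$. The shells are:
$$S^h=\{x+t\n(x);~x\in S,~-g_1(x)<t<g_2(x)\},$$
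with the two \emph{faces} $\{t=g_2\}$ and $\{t=-g_1\}$. The functions $g_i$ may depend on $h$ in any way, subject to:
\begin{itemize}
\item[{\bf (H)}] $g_1,g_2$ are Lipschitz, $h\leq g_i\leq Mh$ and $|\nabla g_i|\leq\gamma$, where $h\leq\gamma\leq M$.
\end{itemize}
Throughout, we put:
$$\mu=\min\{\gamma,h^{1/3}\},\qquad\mbox{so that}\qquad(\mu/h)^{1/2}=\min\big\{(\gamma/h)^{1/2},h^{-1/3}\big\}.$$
For a tangent field $v$ on $S$, let $D(v)$ be the symmetric part of its covariant derivative. The finite dimensional space of Killing fields, that is of solutions to $D(v)=0$, is denoted by $\I(S)$. Its subspace $\mathcal R(S)$ consists of the fields $x\mapsto Ax+b$, $A\in so(n)$, which are tangent to $S$. We abbreviate $v\circ\pi$ to $v\pi$. In this section $\|\cdot\|$ is the norm in $L^p(S^h)$.

Our first estimate requires no angle condition.

\begin{theorem}\label{th1}
There are $C,h_0>0$, depending only on $S,p,M$, with the following property. Assume {\bf (H)} and $h\leq h_0$, and let $u\in W^{1,p}(S^h,\R^n)$ be tangent to at least one face. Then:
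\begin{equation}\label{grad}
\|\nabla u\|^2\leq C\|u\|^2+C\,\frac{\mu}{h}\,\|D(u)\|\big(\|u\|+\|D(u)\|\big),
\end{equation}
and there exists $v_0\in\I(S)$ such that:
\begin{equation}\label{stab}
\|u-v_0\pi\|\leq C\big(\|D(u)\|+\mu\|u\|\big).
\end{equation}
If $u$ is tangent to both faces, then in addition:
\begin{equation}\label{thick}
\gamma^{-1}\big\|\big(v_0\cdot\nabla(g_1+g_2)\big)\pi\big\|\leq C\big(\|D(u)\|+\mu\|u\|\big).
\end{equation}
\end{theorem}

Given $\beta\geq1$ and $v\in\I(S)$, the \emph{angle condition} reads:
\begin{equation}\label{angle}
\|u\|\leq\beta\|u-v\pi\|.
\end{equation}

\begin{theorem}\label{th2}
Fix $\beta\geq1$ and $\epsilon>0$, and assume {\bf (H)}. Let $u\in W^{1,p}(S^h,\R^n)$ satisfy one of the following:
\begin{itemize}
\item[(i)] $u$ is tangent to one face, and \eqref{angle} holds for all $v\in\I(S)$;
\item[(ii)] $u$ is tangent to both faces, and \eqref{angle} holds for those $v\in\I(S)$ for which $\|v\cdot\nabla(g_1+g_2)\|_{L^p(S)}\leq\epsilon\gamma\|v\|_{L^p(S)}$.
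\end{itemize}
Then, for $h\leq h_0$, with $C$ and $h_0$ depending only on $S,p,M,\beta,\epsilon$:
$$\|u\|\leq C\|D(u)\|,\qquad\|\nabla u\|\leq C\min\big\{(\gamma/h)^{1/2},h^{-1/3}\big\}\|D(u)\|.$$
\end{theorem}

This rate is attained on every hypersurface, already by shells of constant thickness.

\begin{theorem}\label{th3}
Let $\beta>1$. For all small $h$ and every $\gamma\in[h,M]$, there are smooth $g_1,g_2$ obeying {\bf (H)}, with $g_1+g_2=4h$, and a smooth $u\neq0$, tangent to both faces and obeying \eqref{angle} for all $v\in\I(S)$, such that:
$$\|\nabla u\|\geq c\min\big\{(\gamma/h)^{1/2},h^{-1/3}\big\}\|D(u)\|.$$
The constant $c>0$ depends only on $S,p,\beta$.
\end{theorem}

The last two results concern the role of rotations.

\begin{theorem}\label{th4}
There exists a $\mathcal C^\infty$ embedded surface $S\subset\R^3$, diffeomorphic to the sphere, such that $\dim\I(S)=1$ and $\mathcal R(S)=\{0\}$.
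\end{theorem}

\begin{theorem}\label{th5}
\begin{itemize}
\item[(i)] If $n\geq4$, then Theorems \ref{th1} and \ref{th2} hold with $\mathcal R(S)$ in place of $\I(S)$.
\item[(ii)] If $n=2$ or $n=3$, there exists $S$ with $\mathcal R(S)=\{0\}$ for which the following holds. On the shells with $g_1=g_2=h$, the best constant in \eqref{korn} among all fields tangent to $\partial S^h$ satisfies $C_h\geq c/h$. For $p=2$ it is of the exact order $h^{-1}$.
\end{itemize}
\end{theorem}

\section{Remarks and an outline of proofs}

\begin{remark}
For $p=2$, condition \eqref{angle} on a subspace is the angle condition of \cite{LM}, with $\beta=(1-\alpha^2)^{-1/2}$. Taking $\gamma=Ch$ in Theorem \ref{th2}(i) gives \cite[Theorem 2.1]{LM}.

Part (ii) contains \cite[Theorem 2.2]{LM}, and dispenses with the assumption made there that $g_i/h$ converge in $\mathcal C^1$ to some $\hat g_i$. Indeed, suppose that they do. Since $\I(S)$ has finite dimension, every $v$ as in (ii) lies within $(C\epsilon+o(1))\|v\|_{L^p(S)}$ of the space $\{v\in\I(S);~v\cdot\nabla(\hat g_1+\hat g_2)=0\}$. For small $\epsilon$, the angle condition on that space therefore implies (ii), with $2\beta$ in place of $\beta$.
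\end{remark}

\begin{remark}
Theorem \ref{th4} says nothing about analytic surfaces, nor about isometric deformations which change the shape of the image. A general local rigidity theorem for closed surfaces was announced in the preprint \cite{And}. Read for parametrised surfaces, it is incompatible with Theorem \ref{th4}. The later works \cite{Sab2,GQRZ} treat the question as open. The paper \cite{GQRZ} constructs noncongruent isometric tight surfaces, but not a continuous family of them.
\end{remark}

\noindent{\bf An outline of proofs.}
As in \cite{LM}, we apply Korn's inequality on cells of size $h$ and patch the results together, a device taken from \cite{FJM}. This replaces $u$ by a smooth field $v+w\n$ on $S$, where $\nabla^2w$ is controlled by $D(u)/h$. The boundary condition gives $w\approx v\cdot\nabla g_2$. Hence $w$ has size $\gamma$ in $L^p$, but only size $h$ in $W^{-1,p}$. Interpolating these two bounds against the bound on $\nabla^2w$ yields the two regimes. The first interpolation has the same structure as the inequality in \cite{Har}.

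For Theorem \ref{th4} we solve the Gauss--Codazzi equations of a metric $\mathrm ds^2+r(s)^2\mathrm d\theta^2$, starting from a wavy equator and moving towards a pole. The function $r$ serves as a control, which we choose along the way so as to extinguish the waves. Two operations alternate. A negatively curved band turns finitely many Fourier modes into prescribed directions. Then an almost flat ring contracts precisely these directions. The remaining modes are small by analyticity.

The Fourier analysis of bendings of surfaces of revolution with conical pieces goes back to Cohn-Vossen \cite{CV}. Steering the modes of a wave equation by one scalar coefficient is the subject of \cite{BMS}. Building flat solutions from infinitely many stages is familiar from counterexamples to unique continuation, such as \cite{CJS}. We use no results from these three papers.

\medskip

In Sections \ref{sec_ex}--\ref{sec_proof} we write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms in $L^p(S)$ and $W^{k,p}(S)$, and we put $\|f\|_h=h^{-1/p}\|f\|_{L^p(S^h)}$. Thus $\|f\pi\|_h$ is comparable to $\|f\|_p$. Constants are independent of $h,\gamma,g_i,u$, and $h$ is small.

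\section{Examples where the constant $C_h$ blows up}\label{sec_ex}

For a smooth tangent field $v$ and a smooth function $w$ on $S$, consider the Kirchhoff--Love field:
\begin{equation}\label{KL}
u_0(x+t\n)=(\Id+t\Pi)v-t\nabla w+w\n.
\end{equation}
Its normal derivative $\Pi v-\nabla w$ is tangential. For $\tau\in T_xS$, the normal component of its derivative along $(\Id+t\Pi)\tau$ equals:
$$\tau\cdot\nabla w-\Pi\tau\cdot\big((\Id+t\Pi)v-t\nabla w\big)=-(\Id+t\Pi)\tau\cdot(\Pi v-\nabla w).$$
Hence $D(u_0)\n=0$. Inspecting the tangential block, we get for $|t|\leq3h$:
\begin{equation}\label{KLbound}
|D(u_0)|\leq C\big(|D(v)|+|w|\big)+Ch\big(|v|+|\nabla v|+|\nabla^2w|\big).
\end{equation}

\medskip

\noindent{\bf Proof of Theorem \ref{th3}.}

{\bf 1.} Fix a coordinate patch on $S$, a cut-off function $\psi$ in it, and a field $v=\psi_0\,\partial_{x_1}\neq0$ whose support $Z$ lies in the interior of $\{\psi=1\}$. Let $1<\beta'<\beta$. If $Z$ is small, then $\|v'\|_{L^p(Z)}\leq(\beta'-1)\|v'\|_{L^p(S\setminus Z)}$ for all $v'$ in the finite dimensional space $\I(S)$. Consequently:
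\begin{equation}\label{far}
\|v\|_p\leq\beta'\|v-v'\|_p\qquad\forall v'\in\I(S).
\end{equation}
Define:
$$\ell=(\mu h)^{1/2},\qquad\zeta=c_0\mu\ell\,\psi\sin(x_1/\ell),\qquad g_1=2h-\zeta,\qquad g_2=2h+\zeta.$$
Since $\mu^3\leq h$, we have $\mu\ell\leq h$. So {\bf (H)} holds for a small fixed $c_0>0$.

{\bf 2.} Let $w=v\cdot\nabla\zeta=c_0\mu\psi_0\cos(x_1/\ell)$, take $u_0$ from \eqref{KL}, and put:
$$u=u_0-t\big((\Id+t\Pi)^{-1}\nabla w\cdot\nabla\zeta\big)\n.$$
Then $u\cdot\n=(\Id+t\Pi)^{-1}u_{tan}\cdot\nabla\zeta$. This says that $u$ is tangent to all level sets of $t-\zeta$, and in particular to both faces.

We have $|\nabla^kw|\leq C\mu\ell^{-k}$ for $k\leq2$, and $h\mu/\ell^2=1$. Therefore $|D(u_0)|\leq C$ by \eqref{KLbound}. Also $|\nabla(u-u_0)|\leq C(\mu^2/\ell+h\mu^2/\ell^2)\leq C$. On the other hand, the tangential part of $\partial_{\n}u$ is $\Pi v-\nabla w$, and $\|\nabla w\|_p\geq c\mu/\ell$. Thus:
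$$\|D(u)\|_h\leq C,\qquad\|\nabla u\|_h\geq c(\mu/h)^{1/2}-C.$$
Together with $|\nabla u|\geq|D(u)|$, this gives the asserted inequality.

Finally, $u-v\pi\to0$ uniformly as $h\to0$, and $\|f\pi\|_h^p=(4+O(h))\|f\|_p^p$ for all $f$. Hence \eqref{far} implies \eqref{angle} for small $h$. \qed

\section{An approximation of $u$}

We use the following form of the Korn and Poincar\'e inequalities \cite{ADM,DRS}. If $\Omega$ is a bounded John domain and $u\in W^{1,p}(\Omega,\R^n)$, there is an affine map $\rho$ with $D(\rho)=0$ and:
\begin{equation}\label{john}
(\operatorname{diam}\Omega)^{-1}\|u-\rho\|_{L^p(\Omega)}+\|\nabla(u-\rho)\|_{L^p(\Omega)}\leq C\|D(u)\|_{L^p(\Omega)}.
\end{equation}
Here $C$ depends only on $n$, $p$ and the John constant of $\Omega$. From now on:
$$E=\|D(u)\|_h.$$

\begin{lemma}\label{approx}
Assume {\bf (H)} and let $u\in W^{1,p}(S^h,\R^n)$. There exist a smooth vector field $U$ on a neighbourhood of $\{|t|\leq Mh\}$ and a function $e$ on $S$, with $\|e\|_p\leq CE$, such that:
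\begin{itemize}
\item[(i)] $|D(U)|+h|\nabla^2U|\leq e(x)$ at all points $x+t\n$ with $|t|\leq Mh$;
\item[(ii)] $\|u-U\|_h+h\|\nabla(u-U)\|_h\leq ChE$;
\item[(iii)] $\|(u-U)(x+g(x)\n)\|_p\leq ChE$, for $g=g_2$ and for $g=-g_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take a maximal $h/2$-separated set $\{x_i\}$ in $S$. Let $D_i$ and $D_i^*$ be the geodesic balls around $x_i$ of radii $h$ and $3h$. They have bounded overlap. Let $\{\psi_i\}$ be a partition of unity subordinate to $\{D_i\}$, with $|\nabla^k\psi_i|\leq Ch^{-k}$ for $k\leq2$.

The cell $B_i=\pi^{-1}(D_i^*)\cap S^h$ is the image of the cylinder $\{|x'|<3h\}\times(0,h)$ under a map which is affine on the fibres. By {\bf (H)}, this map is bi-Lipschitz with uniform constants. So \eqref{john} holds on $B_i$ with a uniform constant and some $\rho_i$. Put $e_i=h^{-n/p}\|D(u)\|_{L^p(B_i)}$.

If $D_i\cap D_j\neq\emptyset$, then $B_i\cap B_j$ contains a ball of radius $h/2$. Since $\rho_i-\rho_j$ is affine, within distance $Ch$ of $x_i$ we obtain:
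$$h^{-1}|\rho_i-\rho_j|+|\nabla(\rho_i-\rho_j)|\leq C(e_i+e_j).$$
Define $U=\sum_j(\psi_j\pi)\rho_j$, so that $U-\rho_i=\sum_j(\psi_j\pi)(\rho_j-\rho_i)$. For $x\in D_i$ and $|t|\leq Mh$, it follows that:
$$h^{-1}|U-\rho_i|+|\nabla(U-\rho_i)|+h|\nabla^2U|\leq C\sum_je_j\mathbf 1_{D_j^*}(x)=:e(x).$$
We have $\|e\|_p^p\leq Ch^{n-1}\sum_je_j^p\leq CE^p$. This gives (i), and also (ii) after summing over the cells. Assertion (iii) follows from (ii) and the one-dimensional trace inequality on each normal segment.
\end{proof}

\section{The key estimates}

Let $u$ be as in Theorem \ref{th1}, and $U$ as in Lemma \ref{approx}. Decompose:
$$V=U_{|S}=v+w\n,\qquad v\cdot\n=0,$$
and put:
$$X=E+\|v\|_p,\qquad Y=E+\|v\|_{1,p}+\|w\|_{1,p}.$$
We recall Korn's inequality on $S$: there exists $v_0\in\I(S)$ with:
\begin{equation}\label{kornS}
\|v-v_0\|_{1,p}\leq C\|D(v)\|_p,\qquad\mbox{and hence}\qquad\|v\|_{1,p}\leq C\big(\|v\|_p+\|D(v)\|_p\big).
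\end{equation}
The proof in \cite[Appendix C]{LM} uses Korn's inequality in a fixed tubular neighbourhood and compactness, and it applies to all $1<p<\infty$.

\begin{lemma}\label{basic}
There holds:
\begin{gather}
\|\nabla u\|_h\leq CY,\qquad\|u-V\pi\|_h\leq ChY,\label{b1}\\
\|D(v)\|_p\leq C(E+\|w\|_p),\qquad\|w\|_{2,p}\leq C(E/h+Y).\label{b2}
\end{gather}
If $u$ is tangent to the face $\{t=g\}$, where $g=g_2$ or $g=-g_1$, then:
\begin{equation}\label{b3}
\|w-v\cdot\nabla g\|_p\leq ChE+C\gamma hY.
\end{equation}
\end{lemma}

\begin{proof}
A skew-symmetric matrix is determined by its restriction to a hyperplane, so $|\nabla U|\leq C(e+|\nabla V|)$ on $S$. By Lemma \ref{approx}(i), the function $G(x)=\max_{|t|\leq Mh}|\nabla U(x+t\n)|$ obeys the same bound. Hence $\|G\|_p\leq CY$, and \eqref{b1} follows from Lemma \ref{approx}(ii).

On $S$, the tangential block of $D(U)$ is $D(v)+w\Pi$. Differentiating $w=U\cdot\n$ twice along $S$ gives $|\nabla^2w|\leq C(e/h+G+|V|)$. This proves \eqref{b2}.

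At $z=x+g(x)\n$, for a.e. $x$, tangency means that $u\cdot\n=(\Id+g\Pi)^{-1}u_{tan}\cdot\nabla g$. By Lemma \ref{approx}(iii) we may replace $u$ by $U$ here, with an error $ChE$ in $L^p(S)$. Since $\partial_{\n}(U\cdot\n)=\n\cdot D(U)\n$, we have $|U(z)\cdot\n-w|\leq Che$. Moreover $|(\Id+g\Pi)^{-1}U_{tan}(z)-v|\leq Ch(G+|V|)$. These bounds give \eqref{b3}.
\end{proof}

The next lemma is the source of the exponent $1/3$.

\begin{lemma}\label{normal}
$\|w\|_p\leq C\mu X+ChY$.
\end{lemma}

\begin{proof}
By \eqref{b3}, $w=v\cdot\nabla g+f$ with $\|f\|_p\leq ChY$. If $\gamma\leq h^{1/3}$, this is enough. Otherwise let $\ell=h^{2/3}$ and $J=(1-\ell^2\Delta_S)^{-1}$. The operator $J$ is a contraction in every $L^q(S)$. For $1<q<\infty$, elliptic regularity gives $\|J\phi\|_{2,q}\leq C\ell^{-2}\|\phi\|_q$. The interpolation inequality:
\begin{equation}\label{interp}
\|\phi\|_{1,q}^2\leq C\|\phi\|_q\|\phi\|_{2,q}
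\end{equation}
then yields $\|\nabla J\phi\|_q\leq C\ell^{-1}\|\phi\|_q$. By duality, $\|J\operatorname{div}F\|_p\leq C\ell^{-1}\|F\|_p$. Now:
$$w=Jw-\ell^2J\Delta_Sw=J\operatorname{div}(gv)-J(g\operatorname{div}v)+Jf-\ell^2J\Delta_Sw.$$
Using $|g|\leq Mh$ and \eqref{b2}, we obtain:
$$\|w\|_p\leq C\frac h\ell\|v\|_p+ChY+C\ell^2\Big(\frac Eh+Y\Big)\leq Ch^{1/3}X+ChY.\qedhere$$
\end{proof}

\begin{lemma}\label{closing}
$Y^2\leq CX^2+C(\mu/h)XE$, and $\|w\|_p+hY\leq C\mu X$.
\end{lemma}

\begin{proof}
From \eqref{kornS}, \eqref{b2} and Lemma \ref{normal} we get $\|v\|_{1,p}\leq C(X+hY)$. By \eqref{interp}:
$$\|w\|_{1,p}^2\leq C(\mu X+hY)(E/h+Y)\leq C\big((\mu/h)XE+XY+hY^2\big).$$
Hence $Y^2\leq C\big(X^2+(\mu/h)XE+XY+hY^2\big)$. For small $h$ the last two terms can be absorbed, which proves the first claim. Since $E\leq X$ and $h\leq\mu$, it implies that $hY\leq C(\mu h)^{1/2}X\leq C\mu X$. Lemma \ref{normal} completes the proof.
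\end{proof}

\section{A proof of the Korn inequalities}\label{sec_proof}

\noindent{\bf Proof of Theorem \ref{th1}.}
By \eqref{b1} and Lemma \ref{closing}, $\|u-v\pi\|_h\leq C\mu X$. As $\mu\leq h^{1/3}$ is small, it follows that:
$$X\leq C(E+\|u\|_h).$$
Now \eqref{grad} results from \eqref{b1} and Lemma \ref{closing}. The Killing field in \eqref{kornS} satisfies $\|v-v_0\|_p\leq C(E+\mu X)$, by \eqref{b2} and Lemma \ref{closing}. This proves \eqref{stab}.

If $u$ is tangent to both faces, we subtract the two instances of \eqref{b3} and get:
$$\|v\cdot\nabla(g_1+g_2)\|_p\leq ChE+C\gamma hY\leq C\gamma(E+\mu X).$$
Replacing $v$ by $v_0$ costs at most $2\gamma\|v-v_0\|_p$, and \eqref{thick} follows. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{th2}.}
Let $v_0$ be given by Theorem \ref{th1}. If \eqref{angle} holds for $v_0$, then \eqref{stab} gives $\|u\|_h\leq C\beta(E+\mu\|u\|_h)$. If it does not, we are in case (ii) and $\|v_0\cdot\nabla(g_1+g_2)\|_p>\epsilon\gamma\|v_0\|_p$. Then \eqref{thick} and \eqref{stab} give $\|u\|_h\leq C(1+\epsilon^{-1})(E+\mu\|u\|_h)$. In both cases $\|u\|_h\leq CE$ for small $h$, and we conclude by \eqref{grad}. \qed

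\medskip

\noindent{\bf Proof of Theorem \ref{th5}, given Theorem \ref{th4}.}
By \cite[Theorem 1]{MT}, if $S$ is a compact connected Euclidean hypersurface of dimension at least $3$, then the identity component of its isometry group acts through a Lie group homomorphism into the rigid motions of $\R^n$. Differentiating one-parameter subgroups, we get $\I(S)=\mathcal R(S)$, and hence (i).

For (ii), take a closed curve other than a circle if $n=2$, and the surface of Theorem \ref{th4} if $n=3$. In both cases $\mathcal R(S)=\{0\}$ and there is a Killing field $v\neq0$. As in \cite[Section 4]{LM}, the field \eqref{KL} with $w=0$ is tangent to $\partial S^h$. It satisfies $\|u_0\|_h\geq c$, while $\|D(u_0)\|_h\leq Ch$ by \eqref{KLbound}. For $p=2$, the bound $C_h\leq C/h$ is \cite[Theorem 2.3]{LM}, whose angle condition is void when $\mathcal R(S)=\{0\}$. \qed

\section{Waves on a surface with a metric of revolution}\label{sec_waves}

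The rest of the paper proves Theorem \ref{th4}. It is independent of Sections \ref{sec_ex}--\ref{sec_proof} and has its own notation. Constants $C$ are absolute, and constants $C_i$ depend only on an order of differentiation $i$.

\subsection*{The equations}
Let $\theta\in\R/2\pi\mathbf Z$. We look for fundamental forms:
$$\mathrm I=\mathrm ds^2+r(s)^2\mathrm d\theta^2,\qquad\mathrm{II}=l\,\mathrm ds^2+2B\,\mathrm ds\,\mathrm d\theta+rA\,\mathrm d\theta^2,$$
with $A>0$. The Gauss--Codazzi equations are:
\begin{equation}\label{GC}
A_s=\frac{B_\theta}{r}+r'l,\qquad(rB)_s=r\,l_\theta,\qquad l=\frac{B^2/r-r''}{A}.
\end{equation}
If $r'=-c\cos\varphi(s)$ with a constant $c>0$, then $A=c\sin\varphi$, $B=0$, $l=-\varphi'$ is a solution independent of $\theta$.

For $0<\varphi<\pi/2$ put $m=\tan\varphi$. We describe the profile by two controls $a(t)>0$ and $b(t)$ in an auxiliary variable $t$, denoting $\mathrm d/\mathrm dt$ by a dot:
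\begin{equation}\label{controls}
\dot r=-ar,\qquad\dot m=bm,\qquad\dot s=\frac{ar}{c\cos\varphi}.
\end{equation}
Then indeed $r'=-c\cos\varphi$, and $\dot\varphi=bm/(1+m^2)$. Where $b=0$, the function $r(s)$ is affine. Introduce the unknown $y=(y_1,y_2)$ by:
\begin{equation}\label{unknown}
A=c\sin\varphi\,\big(1+(1+m^2)y_1\big),\qquad B=cm\,y_2.
\end{equation}
The last equation in \eqref{GC} becomes:
\begin{equation}\label{ell}
l\dot s=-\dot\varphi+mb\,y_1+m(1+m^2)G,\qquad G=\frac{ay_2^2-by_1^2}{1+(1+m^2)y_1}.
\end{equation}
Substituting it in the other two, we find that \eqref{GC} is equivalent to:
\begin{equation}\label{system}
\begin{split}
\dot y_1&=-2b\,y_1+\frac ac\,\partial_\theta y_2-G,\\
\dot y_2&=(a-b)y_2+\frac bc\,\partial_\theta y_1+\frac{1+m^2}{c}\,\partial_\theta G.
\end{split}
\end{equation}

An integer $N\geq2$ will be fixed in Lemma \ref{steer}. We work with real, $2\pi/N$-periodic $y$, with $y_1$ even and $y_2$ odd in $\theta$. This class is preserved by \eqref{system}. We write:
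$$y=\sum_{k\in\{0,N,2N,\ldots\}}\big(Y_k^1\cos k\theta,\,Y_k^2\sin k\theta\big),\qquad\|y\|_\sigma=\sum_ke^{\sigma k}|Y_k|,$$
where $Y_0^2=0$. With $\kappa=k/c$, the linear part of \eqref{system} reads:
$$\dot Y_k^1=-2bY_k^1+\kappa aY_k^2,\qquad\dot Y_k^2=(a-b)Y_k^2-\kappa bY_k^1.$$
We shall always have $c\in[3/4,5/4]$. For $k>0$ put:
$$\omega_k=\sqrt{\kappa^2-1},\qquad Z_k=\Big(Y_k^1,~\frac{\kappa Y_k^2-Y_k^1}{\omega_k}\Big).$$
Then $k/2\leq\omega_k\leq2k$ and $|\omega_k-\omega_{k'}|\geq|k-k'|/2$. The norms $|Z_k|$ and $|Y_k|$ are uniformly comparable, and:
\begin{equation}\label{linear}
\dot Z_k=a\begin{pmatrix}1&\omega_k\\0&0\end{pmatrix}Z_k+b\begin{pmatrix}-2&0\\-\omega_k&-1\end{pmatrix}Z_k.
\end{equation}

\subsection*{The controls at stage $j$}
For a large integer $j$, set:
$$\lambda=j^7,\qquad\Lambda=e^\lambda,\qquad K=j^{10},\qquad T=4j^6,\qquad\tau=\Lambda^{-25},$$
and $\mathcal K=\{N,2N,\ldots\}\cap[N,K]$. The variable $t$ runs through five consecutive intervals $I_1,\ldots,I_5$, of lengths $\tau$, $T$, $\tau$, $\log2$, $\tau$. Outside $I_2$ we take $a=1$. Further:
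\begin{itemize}
\item on $I_1$, $b$ increases from $0$ to $1$;
\item on $I_2$, $a=e^Q$ and $b=e^{-Q}$, with $Q$ compactly supported in the interior;
\item on $I_3$, $b\leq1$ passes from $1$ to $0$, and $\int_{I_3}b=-4\lambda$;
\item on $I_4$, $b=0$;
\item on $I_5$, $b\geq0$ vanishes at both ends, and $\int_{I_5}b=3\lambda$.
\end{itemize}
On each of $I_1,I_3,I_5$ we let $b$ be a linear combination of fixed cut-off functions, rescaled to length $\tau$ and constant near the endpoints. Thus $a$ and $b$ are smooth. On these three intervals $|b^{(i)}|\leq C_i\lambda\tau^{-i-1}$, and the integral of $b$ over any subinterval is at most $4\lambda+1$ in absolute value. Only $Q$ remains to be chosen.

\begin{lemma}\label{steer}
There is an absolute integer $N\geq2$ such that the following holds for all large $j$ and all $c\in[3/4,5/4]$. Identify $I_2$ with $[0,T]$. For each $k\in\mathcal K$, let a vector $Z_k(0)$ and a line $L_k$ through $0\in\R^2$ be given. Then there is $Q\in\mathcal C_c^\infty((0,T))$, with $|Q|\leq1$ and $|Q^{(i)}|\leq C_iK^{i+1}$, such that:
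\begin{itemize}
\item[(i)] the solutions of \eqref{linear} satisfy $Z_k(T)\in L_k$ for all $k\in\mathcal K$;
\item[(ii)] for every $k\in\{N,2N,\ldots\}$, the propagator of \eqref{linear} over any subinterval of $I_2$ has norm at most $e^{CT}$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} We may assume that all $Z_k(0)\neq0$. By \eqref{linear}, the complex function $z_k=e^{-Q/2}Z_k^1+\mathrm ie^{Q/2}Z_k^2$ solves:
\begin{equation}\label{complex}
\dot z_k=\Big(\frac{a-3b}{2}-\mathrm i\omega_k\Big)z_k+q\bar z_k,\qquad q=\sinh Q-\frac{\dot Q}{2}.
\end{equation}
Writing $\arg z_k=\psi_k-\omega_kt$, we get:
\begin{equation}\label{angleODE}
\dot\psi_k=q\sin(2\omega_kt-2\psi_k).
\end{equation}
We claim that on a unit interval one can change all the $\psi_k$, $k\in\mathcal K$, by arbitrary prescribed amounts $d_k\in[-j^{-6},j^{-6}]$. Since $Tj^{-6}>\pi$, repeating this $T$ times gives (i). We treat $[0,1]$; the other intervals differ only by a shift of the phases.

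{\bf 2.} Fix $\chi\in\mathcal C_c^\infty((0,1))$ with $\int\chi=2$. For $x=(x_k)_{k\in\mathcal K}$ in the cube $|x_k|\leq2j^{-6}$, define:
$$Q=\chi\sum_{k\in\mathcal K}\frac{x_k}{\omega_k}\cos\Theta_k,\qquad\Theta_k=2\omega_kt-2\psi_k(0).$$
Then $|Q|\leq Cj^{-6}\log j$, the bounds on $Q^{(i)}$ hold, and:
\begin{equation}\label{q}
q=\chi\sum_kx_k\sin\Theta_k+\Big(\chi-\frac{\dot\chi}{2}\Big)\sum_k\frac{x_k}{\omega_k}\cos\Theta_k+(\sinh Q-Q).
\end{equation}
The last term is $O(j^{-18}\log^3j)$. The Fourier transforms of $\chi$, $\dot\chi$ and $\chi^2$ are $O((1+|\xi|)^{-2})$, and the frequencies $2\omega_k$ are $N$-separated. Expanding the square of the first sum, we therefore obtain:
\begin{equation}\label{qL1}
\|q\|_{L^1(0,1)}\leq\|q\|_{L^2(0,1)}\leq Cj^{-6}\sqrt K=C/j.
\end{equation}
The same facts, together with $\omega_k\geq N/2$, give:
\begin{equation}\label{born}
\Big|\int_0^1q\sin\Theta_k-x_k\Big|\leq\frac{Cj^{-6}}{N}+Cj^{-18}\log^3j.
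\end{equation}
Let $W_k(t)=\int_t^1q(t')e^{2\mathrm i\omega_kt'}\,\mathrm dt'$. One integration by parts in each non-resonant term of \eqref{q} shows that:
\begin{equation}\label{W}
|W_k|\leq Cj^{-6}\sum_{k'\in\mathcal K}\frac{1}{1+|k-k'|}\leq Cj^{-6}\log j.
\end{equation}

{\bf 3.} Integrating \eqref{angleODE} by parts, we have:
$$\psi_k(1)-\psi_k(0)=-\operatorname{Im}\int_0^1\dot W_ke^{-2\mathrm i\psi_k}=\int_0^1q\sin\Theta_k+\operatorname{Im}\int_0^1W_k\frac{\mathrm d}{\mathrm dt}e^{-2\mathrm i\psi_k}.$$
Since $|\dot\psi_k|\leq|q|$, the last term is at most $Cj^{-7}\log j$, by \eqref{qL1} and \eqref{W}. Denote the left hand side by $\Psi_k(x)$. In view of \eqref{born}, we can fix $N$ so that for all large $j$:
$$|\Psi_k(x)-x_k|\leq j^{-6}\qquad\forall k\in\mathcal K.$$
The continuous map $x\mapsto d+x-\Psi(x)$ then sends the cube into itself. At a fixed point, given by Brouwer's theorem, $\Psi(x)=d$. This proves the claim.

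Finally, \eqref{complex} gives $|\frac{\mathrm d}{\mathrm dt}\log|z_k||\leq C+|q|$ for every $k>0$. So (ii) follows from \eqref{qL1}.
\end{proof}

\begin{lemma}\label{damp}
Let $j$ be large and $k\in\mathcal K$. There is a line $L_k\subset\R^2$ on which the propagator $P$ of \eqref{linear} over $I_3\cup I_4\cup I_5$ satisfies $|PZ|\leq C\Lambda^{-2}|Z|$.
\end{lemma}

\begin{proof}
We have $\det P=\exp\int(a-3b)\leq C\Lambda^3$. The determinant is the product of the two singular values, so it suffices to show that $|P|\geq\Lambda^5/4$.

Write $\omega=\omega_k$. If the term with $a$ is dropped from \eqref{linear}, the propagator over an interval on which $\int b=\log g$ is $\Gamma(g)$ below. The exact propagator over $I_4$ is $F$:
$$\Gamma(g)=\begin{pmatrix}g^{-2}&0\\\omega(g^{-2}-g^{-1})&g^{-1}\end{pmatrix},\qquad F=\begin{pmatrix}2&\omega\\0&1\end{pmatrix}.$$
On subintervals of $I_3$ and $I_5$ we have $|\Gamma(g)|\leq CK\Lambda^8$. The dropped coefficient has norm at most $CK$ and acts for time $\tau$. By variation of constants, it changes each of the two propagators by at most $CK^3\Lambda^{16}\tau$. Therefore:
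$$|P-\Gamma(\Lambda^3)F\,\Gamma(\Lambda^{-4})|\leq CK^5\Lambda^{24}\tau\leq1.$$
The lower left entry of $\Gamma(\Lambda^3)F\,\Gamma(\Lambda^{-4})$ equals:
$$\omega\Lambda^{-3}\Big((\Lambda^8-\Lambda^4)-(1-\Lambda^{-3})\big(2\Lambda^8+\omega^2(\Lambda^8-\Lambda^4)\big)\Big).$$
As $\omega\geq1$, its absolute value is at least $\Lambda^5/2$.
\end{proof}

\section{A surface with a Killing field and no rotations}

By \emph{data} on a parallel $\{s=\mathrm{const}\}$ we mean numbers $r>0$, $r'<0$ and functions $A(\theta)>0$, $B(\theta)$, with the period and parities specified above. Data determine $c>0$ and $\varphi\in(0,\pi/2)$ through:
$$r'=-c\cos\varphi,\qquad\frac1{2\pi}\int_0^{2\pi}A\,\mathrm d\theta=c\sin\varphi.$$
They then determine $y$ through \eqref{unknown}, and this $y$ has $Y_0=0$. Put:
$$\eta_j=e^{-j^8/20},\qquad\sigma_j=1+\sum_{i\geq j}i^{-2}.$$
We call the data \emph{$j$-admissible} if:
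$$m\leq\eta_j,\qquad\|y\|_{\sigma_j}\leq\eta_j,\qquad e^{-2j^7}\leq r\leq2,\qquad|c-1|\leq\frac14-\frac1j.$$
Note that for large $j$ we have $\eta_{j+1}\geq\Lambda^{-1/2}\eta_j$, and that $\eta_j$ decays faster than every power of $\Lambda^{-1}=e^{-j^7}$.

\begin{lemma}\label{stage}
For all large $j$, any $j$-admissible data can be continued to a smooth solution $(r,A,B,l)$ of \eqref{GC} on an interval of values of $s$, in such a way that:
\begin{itemize}
\item[(i)] the terminal data are $(j+1)$-admissible, and their constant $c$ differs from the initial one by at most $C\eta_j$;
\item[(ii)] $r$ is affine near both endpoints, it decreases at least by the factor $2$, and $|r'+c|\leq\Lambda\eta_j$;
\item[(iii)] for each $i\geq0$, the derivatives of order $i$ in $(s,\theta)$ of $A$, $B$, $l$ and $r''$ are bounded by $\Lambda^{C_i}\eta_j$.
\end{itemize}
\end{lemma}

\begin{proof}
{\bf 1.} Let $y^0$ be the given value of $y$. Evolve it over $I_1$ by the linear part of \eqref{system}. Apply Lemma \ref{steer} to the resulting vectors $Z_k$ and to the lines $L_k$ of Lemma \ref{damp}, which do not depend on $Q$. This fixes the controls, and \eqref{controls} defines $r,m,s$.

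Throughout the stage $m\leq e^{3T}\eta_j\leq1$, and at its end $m\leq e^{3T}\Lambda^{-1}\eta_j$. The radius $r$ is multiplied by a factor between $e^{-3T}$ and $1/2$. In particular (ii) holds, and at the end $r\geq e^{-2j^7-12j^6}\geq e^{-2(j+1)^7}$.

{\bf 2.} Put $\delta=j^{-2}$. Let $\sigma(t)$ decrease from $\sigma_j$ to $\sigma_{j+1}$, affinely and by $\delta/5$ on each of the five intervals. We claim that the propagator $P_k$ of the $k$-th linear mode satisfies:
\begin{equation}\label{prop}
|P_k(t,t')|\leq\Lambda^C\exp\Big(\frac k2\big(\sigma(t')-\sigma(t)\big)\Big)\qquad\mbox{for all }k\mbox{ and }t'\leq t.
\end{equation}
For $k=0$ this holds because $\int|b|\leq C\lambda$. For $k>0$ it is enough to consider the intervals separately. On $I_2$ we use Lemma \ref{steer}(ii) and $T\leq\lambda$. On $I_4$ we have:
$$|P_k(t,t')|\leq C\big(1+k(t-t')\big)\leq C\delta^{-1}e^{k\delta(t-t')/10}.$$
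On $I_1,I_3,I_5$ put $R=(\lambda/\tau)^{1/2}$. In the variables $(RZ_k^1,Z_k^2)$, the matrix of \eqref{linear} has norm at most $C(\lambda/\tau+kR)$. Hence:
$$|P_k(t,t')|\leq CR\exp\big(C\lambda+CkR(t-t')\big).$$
For large $j$ we have $CR\leq\delta/(10\tau)$, because $R\tau=(\lambda\tau)^{1/2}$. This proves \eqref{prop}.

{\bf 3.} Let $y^{lin}$ be the linear evolution of $y^0$ over the whole stage. Its mode $k=0$ vanishes. For $k\in\mathcal K$ the propagator over $I_1$ is bounded, so Lemmas \ref{steer} and \ref{damp} show that the mode is reduced by the factor $Ce^{CT}\Lambda^{-2}\leq\Lambda^{-1}$. For $k>K$, by \eqref{prop}, the contribution of the mode to the weighted norm is reduced by the factor $\Lambda^Ce^{-\delta K/2}=\Lambda^Ce^{-j^8/2}\leq\Lambda^{-1}$. Thus, at the end of the stage:
$$\|y^{lin}\|_{\sigma_{j+1}}\leq\Lambda^{-1}\eta_j.$$

By \eqref{prop}, Lemma \ref{CK} in Appendix A applies to \eqref{system} with $H=\Lambda^C$. It provides a smooth solution with $\|y(t)\|_{\sigma(t)}\leq\Lambda^C\eta_j$, so that $A>0$. At the end of the stage:
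$$\|y\|_{\sigma_{j+1}}\leq\Lambda^{-1}\eta_j+\Lambda^C\eta_j^2\leq2\Lambda^{-1}\eta_j.$$

The terminal $y_1$ need not have mean zero, so we recompute $c,m,y$ from the terminal data $(r,r',A,B)$. The mean of $A$ differs from $c\sin\varphi$ by a factor $1+O(\Lambda^{-1}\eta_j)$. Hence $c$ changes by at most $C\eta_j$, and the new values obey:
$$m\leq2e^{3T}\Lambda^{-1}\eta_j\leq\eta_{j+1},\qquad\|y\|_{\sigma_{j+1}}\leq C\Lambda^{-1}\eta_j\leq\eta_{j+1}.$$
This proves (i).

{\bf 4.} The $t$-derivatives of order $i$ of $a$, $1/a$, $b$ and $1/\dot s$ are bounded by $\Lambda^{C_i}$; here we use $r\geq\Lambda^{-3}$. Those of $m$ are bounded by $\Lambda^{C_i}\eta_j$. Since $\sigma\geq1$, all $\theta$-derivatives of $y$ are bounded. By \eqref{system}, all derivatives of $y$ of order $i$ are then bounded by $\Lambda^{C_i}$. Each of $A$, $B$, $l$ and $r''=c\sin\varphi\,\dot\varphi/\dot s$ contains a factor $m$, by \eqref{unknown} and \eqref{ell}. As $\partial_s=\dot s^{-1}\partial_t$, we obtain (iii).
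\end{proof}

\noindent{\bf Proof of Theorem \ref{th4}.}

{\bf 1.} \emph{The equatorial band.} Fix a smooth nonincreasing $\varphi_0:[0,\infty)\to[0,\pi/2]$, equal to $\pi/2-s$ near $0$ and vanishing for $s\geq1/2$. Let $r_0(s)=2-\int_0^s\cos\varphi_0$, and let $s_*^0>1$ be the zero of $r_0$. Rotating the curve $(r_0(s),\int_0^s\sin\varphi_0)$, $0\leq s\leq s_*^0$, and reflecting in the equatorial plane, we get a smooth convex embedded sphere $S_0$. It contains two flat discs.

Take a large $j_0$, and put $\nu=\eta_{j_0}/4$. On $[0,1]$ define:
$$\varphi=\varphi_0+\nu\Big(\frac\pi2-\varphi_0\Big),\qquad r(s)=2-\int_0^s\cos\varphi.$$
We solve \eqref{GC} on $[0,1]$ with the initial values:
\begin{equation}\label{equator}
A(0,\theta)=1+\varepsilon\cos N\theta,\qquad B(0,\theta)=0.
\end{equation}
In the unknowns $(A/\sin\varphi-1,B)$, the system has the form required in Lemma \ref{CK}. By Gronwall's inequality its linear propagators are bounded by $\exp(C'(1+k)(s-s'))$, with $C'\geq1$ depending on $\nu$. The lemma therefore applies, with $\sigma(s)=2+2C'(1-s)$, for all small $\varepsilon>0$. The solution converges to $(\sin\varphi,0)$ as $\varepsilon\to0$, uniformly in the norm $\|\cdot\|_2$. Hence the data at $s=1$ are $j_0$-admissible if $\varepsilon$ is small.

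{\bf 2.} \emph{The poles.} Apply Lemma \ref{stage} for $j=j_0,j_0+1,\ldots$. By (ii), $r$ tends to $0$ and $r'$ stays away from $0$. So the stages fill a bounded interval $[1,s_*)$, on which $r$ is comparable to $\varrho=s_*-s$. Extend $r,A,l$ evenly and $B$ oddly to negative $s$; this preserves \eqref{GC}.

The function $r$ is smooth at $s=0$, and it is affine near every junction of stages. Across these parallels $A$ and $B$ are continuous together with all their $\theta$-derivatives. By \eqref{GC} they are then smooth.

On stage $j$ we have $r\geq e^{-3j^7}$. Thus Lemma \ref{stage}(iii) shows that $A$, $B$, $l$, $r''$ and all their derivatives vanish faster than every power of $\varrho$. By (i) and (ii), $r'$ has a limit $-c_\infty$ with $c_\infty\in[3/4,5/4]$. Hence $r-c_\infty\varrho$ also vanishes to infinite order.

{\bf 3.} \emph{There is no conical singularity.} Equations \eqref{GC} are the integrability conditions for an orthonormal frame $(e_1,e_2,e_3)$ on $(-s_*,s_*)\times\R$ solving:
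\begin{equation}\label{frame}
\begin{aligned}
\partial_\theta e_1&=r'e_2+Be_3,&\partial_\theta e_2&=-r'e_1+Ae_3,&\partial_\theta e_3&=-Be_1-Ae_2,\\
\partial_se_1&=le_3,&\partial_se_2&=(B/r)e_3,&\partial_se_3&=-le_1-(B/r)e_2.
\end{aligned}
\end{equation}
On the equator $r'=B=0$, so over one period the frame turns about $e_1$ by the angle $\int_0^{2\pi}A=2\pi$. It is therefore $2\pi$-periodic at $s=0$, and by the second line of \eqref{frame} it is so for every $s$. As $s\to s_*$, the first line converges uniformly to a rotation about $e_3$ with angular speed $c_\infty$. It follows that $c_\infty$ is an integer, that is $c_\infty=1$.

In the Cartesian coordinates $\varrho(\cos\theta,\sin\theta)$, the metric now differs from the Euclidean one by a tensor which vanishes to infinite order at the origin. The form $\mathrm{II}$ vanishes to infinite order as well. So both forms extend smoothly to the sphere obtained by adding the two poles, and they satisfy the Gauss--Codazzi equations there. Bonnet's theorem gives a $\mathcal C^\infty$ immersion $f$ of this sphere into $\R^3$ with fundamental forms $\mathrm I$ and $\mathrm{II}$. Up to a rigid motion, $f_s=e_1$ and $f_\theta=re_2$.

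{\bf 4.} \emph{The immersion is an embedding.} Let $j_0\to\infty$, with $\varepsilon\to0$ sufficiently fast. On $[0,1]$ we then have $l\to-\varphi_0'$ and $B\to0$ uniformly, and $A(0,\cdot)\to1$. By Lemma \ref{stage}, $r'\to-1$ uniformly on $[1,s_*)$, and:
$$\sup_\theta\int_1^{s_*}\Big(|l|+\frac{|B|}{r}\Big)\mathrm ds\leq\sum_{j\geq j_0}e^{Cj^7}\eta_j\longrightarrow0.$$
In particular $s_*\to s_*^0$. Identify the two spheres by multiplying $s$ by $s_*^0/s_*$. Then $r/r_0\to1$ uniformly. Integrating \eqref{frame} along the equator and then along the meridians, we see that the frames converge uniformly to that of $S_0$, after a rotation. Thus, up to rigid motions, $f$ converges in $\mathcal C^1$ to the embedding of $S_0$. For large $j_0$ it is therefore an embedding. We fix such $j_0$ and $\varepsilon>0$, and let $S$ be the image of $f$.

{\bf 5.} \emph{The Killing fields.} The field $f_\theta$ is a nonzero Killing field of $S$. The Gauss curvature $-r''/r$ is positive at $s=0$ and vanishes near $s=1$. So there is an annulus on which its $s$-derivative does not vanish. Every Killing field preserves the curvature, and hence has the form $\xi(s,\theta)\partial_\theta$ on this annulus. The Killing equation forces $\xi$ to be constant. Since a Killing field is determined by its restriction to an open set, $\I(S)$ is spanned by $f_\theta$.

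If $f_\theta$ belonged to $\mathcal R(S)$, its flow would consist of rigid motions preserving $S$, and $\mathrm{II}$ would be independent of $\theta$. This contradicts \eqref{equator}. Hence $\mathcal R(S)=\{0\}$. \qed

\section{Appendix A - A Cauchy--Kovalevskaya lemma}

We prove the quantitative existence result used above. Norms of the kind employed here appear in \cite{DR}. Consider the system:
\begin{equation}\label{abstract}
\dot y=\mathcal L_0(t)y+\mathcal L_1(t)\partial_\theta y+F_0(t,y)+\partial_\theta F_1(t,y),\qquad t\in[t_0,t_1].
\end{equation}
Its coefficients are smooth in $t$ and independent of $\theta$. We assume that its linear and nonlinear parts preserve the class of real periodic pairs, with the given parities, from Section \ref{sec_waves}.

\begin{lemma}\label{CK}
Let $H\geq\max\{1,t_1-t_0\}$, and let $\sigma\geq1$ be a Lipschitz function with $\dot\sigma\leq-1/H$. Assume that $F_i(t,y)=\sum_{|\alpha|\geq2}f_{i\alpha}(t)y^\alpha$ with $|f_{i\alpha}|\leq2^{|\alpha|}H$. Assume also that the propagators of the linear modes satisfy:
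$$|P_k(t,t')|\leq H\exp\Big(\frac k2\big(\sigma(t')-\sigma(t)\big)\Big)\qquad\mbox{for }t'\leq t.$$
There is an absolute $c_0>0$ such that, if $\varepsilon=\|y^0\|_{\sigma(t_0)}\leq c_0H^{-4}$, then \eqref{abstract} has a smooth solution with $y(t_0)=y^0$ and:
$$\|y(t)\|_{\sigma(t)}\leq2H\varepsilon,\qquad\|y(t)-y^{lin}(t)\|_{\sigma(t)}\leq CH^5\varepsilon^2.$$
Here $y^{lin}$ solves the linear part of \eqref{abstract}, with the same initial value.
\end{lemma}

\begin{proof}
For functions whose Fourier coefficients $\hat y(t,k)$ are continuous in $t$, put:
$$[y]=\sum_{k\in\mathbf Z}\sup_te^{\sigma(t)|k|}|\hat y(t,k)|.$$
This norm dominates $\|y(t)\|_{\sigma(t)}$, and on scalar functions it is a Banach algebra norm. Hence, on a ball of small absolute radius:
$$[F_i(y)-F_i(\tilde y)]\leq CH\big([y]+[\tilde y]\big)[y-\tilde y].$$
We also have $[y^{lin}]\leq H\varepsilon$.

Let $\mathcal D$ be the Duhamel operator of the linear part. In the weighted norm, its kernel on the $k$-th mode is bounded by $H\exp(-|k|(t-t')/(2H))$. The integral of this kernel is at most $H^2$ for $k=0$, and at most $2H^2/|k|$ otherwise. So $\mathcal D$ and $\mathcal D\partial_\theta$ have norms at most $2H^2$.

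It follows that $y\mapsto y^{lin}+\mathcal DF_0(y)+\mathcal D\partial_\theta F_1(y)$ is a contraction of the ball $[y]\leq2H\varepsilon$, provided that $H^4\varepsilon$ is small. Its fixed point satisfies $[y-y^{lin}]\leq CH^5\varepsilon^2$. Since $\sigma\geq1$, all $\theta$-derivatives of $y$ are continuous, and smoothness in $t$ follows from the equation.
\end{proof}

\end{document}
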